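\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\mean}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Spec}{Spec}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[Random Jacobi Matrices: A Short Proof]{A Short Proof of Breuer's
Theorem on Random Jacobi Matrices With Growing Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Breuer's classification of the
spectral measures of random Jacobi matrices with power-law growing
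off-diagonal entries. After a suitable normalization, the expected growth of
a solution in one step does not depend on its phase, up to negligible terms.
No analysis of Pr\"ufer angles or transfer matrices is then needed. The same
proof gives purely absolutely continuous spectrum where one-dimensionality
was known. We also correct the constant in the stretched exponential decay of
the eigenfunctions.
\end{abstract}

\maketitle
\sloppy

\section{Introduction}

Given numbers $a(n)>0$ and $b(n)\in\bbR$, $n\geq1$, the associated Jacobi
matrix acts on $\ell^2(\bbN)$ by
\[
(Ju)(n)=a(n)u(n+1)+b(n)u(n)+a(n-1)u(n-1),\qquad u(0)=0.
\]
All our matrices satisfy $\sum 1/a(n)=\infty$, so they are self-adjoint on the
domain $\{u\in\ell^2: Ju\in\ell^2\}$ \cite{Ber}. The vector $\delta_1$ is
cyclic, and its spectral measure $\mu$ is determined by
\[
m(z)=\left(\delta_1,(J-z)^{-1}\delta_1\right)=\int\frac{d\mu(x)}{x-z},
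\qquad z\in\bbC\setminus\bbR.
\]

When $a(n)=\lambda_1n^{\eta_1}$ with $0<\eta_1<1$, and $b(n)\equiv0$, the
spectrum is absolutely continuous and equal to $\bbR$ \cite{JN}. Breuer
\cite{Br} determined what happens under a random perturbation of relative size
$n^{-\gamma}$. His result parallels the theory of discrete Schr\"odinger
operators with a random potential of size $n^{-\gamma}$ \cite{Si,DSS,KLS}.
There the spectrum in $(-2,2)$ is absolutely continuous for $\gamma>\frac12$
and pure point for $\gamma<\frac12$, while at $\gamma=\frac12$ its type
depends on the coupling. The purpose of this paper is to give a short proof of
Breuer's theorem.

Let $\{X_n\}$ and $\{Y_n\}$ be two independent sequences of real i.i.d.\ random
variables. Writing $\mean{\cdot}$ for expectation, assume that

\noindent
(i) $\mean{X_n}=\mean{Y_n}=0$;\\
(ii) $X_n$ and $Y_n$ have finite moments of all orders;\\
(iii) $\mean{X_n^2}=1$ and $\mean{Y_n^2}=\frac14$;\\
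(iv) the law of $X_n$ is absolutely continuous.

Fix $\lambda_1,\lambda_2>0$, $0<\eta_1<1$ and $\eta_2<\eta_1$, and put
\begin{equation}\label{model}
a(n)=\lambda_1n^{\eta_1}+\lambda_2n^{\eta_2}Y_n,\qquad
b(n)=\lambda_2n^{\eta_2}X_n.
\end{equation}
Almost surely, only finitely many $a(n)$ fail to be positive. As in \cite{Br},
$J$ stands for the infinite block that follows the last of these.

\begin{theorem}\label{main}
Let $\gamma=\eta_1-\eta_2$ and $\Lambda=\frac12(\lambda_2/\lambda_1)^2$. Almost
surely, $J$ and its spectral measure $\mu$ have the following properties.
\begin{enumerate}
\item If $\gamma>\frac12$, then $\Spec(J)=\bbR$ and $\mu$ is purely absolutely
continuous. In particular, $\mu$ vanishes on sets of Hausdorff dimension less
than $1$.
\item If $\gamma=\frac12$, then $\Spec(J)=\bbR$, and:
\begin{enumerate}
\item for $\Lambda>1-\eta_1$, $\mu$ is pure point and every eigenfunction
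satisfies
\[
|\psi(n)|^2+|\psi(n+1)|^2=n^{-(\Lambda+\eta_1)+o(1)};
\]
\item for $\Lambda\leq1-\eta_1$, $\mu$ is purely singular continuous, of exact
Hausdorff dimension $1-\frac{\Lambda}{1-\eta_1}$.
\end{enumerate}
\item If $\gamma<\frac12$, then $\mu$ is pure point and every eigenfunction
satisfies
\[
|\psi(n)|^2+|\psi(n+1)|^2
=\exp\left(-\Big(\frac{\Lambda}{1-2\gamma}+o(1)\Big)n^{1-2\gamma}\right).
\]
If also $\eta_1>2\eta_2$, then $\Spec(J)=\bbR$.
\end{enumerate}
\end{theorem}

\begin{remark*}
Exact dimension $d$ means that $\mu$ is carried by a set of Hausdorff dimension
$d$ and vanishes on all sets of smaller dimension. The decay rates are written
with the symbol $\sim$ in \cite[Theorem 1.1]{Br}. We have spelled out the
logarithmic sense in which they are obtained there.
\end{remark*}

\begin{remark*}
In case (1), \cite{Br} proves one-dimensionality and leaves absolute continuity
open. In case (3), the arXiv version of \cite{Br} has $\Lambda$ in place of
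$\Lambda/(1-2\gamma)$. The true exponent is $\Lambda\sum_{j\leq n}j^{-2\gamma}$,
and the factor $1/(1-2\gamma)$ is lost there when this sum is evaluated. The
rate stated in \cite{Br} remains valid as an upper bound.
\end{remark*}

The proof also covers the infinite Dumitriu--Edelman matrix \cite{DE}. Its
entries are independent, $b(n)$ is standard Gaussian, and $a(n)^2$ is a gamma
variable with mean and variance $\beta n/2$. Case (2) holds for it with
$\eta_1=\frac12$ and $\Lambda=1/\beta$; see the remark after
Lemma \ref{moments}. We do not revisit the dynamical consequences drawn in
\cite{Br}.

The only earlier proof known to us, that of \cite{Br}, follows
Kiselev, Last and Simon \cite[Section 8]{KLS}. (Some steps of \cite{KLS} are
shortened in \cite{BMT}, within the same scheme.) It derives a recursion for
the Pr\"ufer angle, estimates oscillatory sums, and evaluates five separate
limits to find the growth of the transfer matrices. It then obtains a decaying
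solution from two different Oseledec-type theorems, \cite[Lemma 8.7]{KLS} for
$\gamma=\frac12$ and \cite[Theorem 8.3]{LS} for $\gamma<\frac12$.

Two identities replace all of this. We encode a solution by a complex number
$z_n$, normalized by means of $\mean{a(n)^2}$, rather than $\mean{a(n)}$,
interpolated at half-integers. The first identity, \eqref{recursion}, is
\[
|z_n|=r_n^{-1}\,|1-t_n\xi_n|\,|z_{n-1}|.
\]
Here $t_n$ is bounded and determined by the past, $(r_n,\xi_n)$ is independent
of the past, and both $\mean{\xi_n}$ and $\mean{\xi_n^2}$ are negligible. Since
$\log|1-t\xi|$ is harmonic in $\xi$, the middle factor produces no drift,
\emph{whatever the value of $t_n$}. The second identity, \eqref{ratio}, gives
the increments of the quotient of two such variables. Summing it produces the
decaying solution for all $\gamma\leq\frac12$ at once. We add a short argument
excluding eigenvalues when $\gamma=\frac12$ and $\Lambda=1-\eta_1$, a case that
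logarithmic asymptotics alone cannot decide.

Several ingredients are borrowed. Expanding the logarithm of the amplitude into
a drift and a martingale is the method of \cite{KLS}, and complex Pr\"ufer
variables are standard \cite{KRS,LO}. Recursions driven by $b(n)$ and
$a(n)^2-\mean{a(n)^2}$ are used to study the characteristic polynomials of
$\beta$ ensembles in \cite{ABZ,LP}, and $z_n$ is a close relative of the complex
phase of \cite{LP}. The smallness of $\mean{\xi_n^2}$ is the cancellation of
the $\cos4\theta$ terms noticed in \cite{Br}. The quotient of two solutions is a
path in the hyperbolic plane, as in \cite{VV}, and random series are used to
control small solutions in \cite{KLS,BL}. We pass from a fixed energy to $\mu$
by spectral averaging \cite{SW}.

Theorem \ref{main} is proved in Section 2. The Appendix proves the two
deterministic estimates we need, which are versions of the Jitomirskaya--Last
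inequality \cite{JL} and of Shnol's theorem \cite{Sh}. Beyond these we use
only textbook facts on martingales \cite{Wi} and on differentiation of measures
\cite{Ru,Fa}.

\section{Proof of Theorem \ref{main}}

Write $\eta=\eta_1$ and
\[
\sigma_n=\frac{\lambda_2}{\lambda_1}\,n^{-\gamma},\qquad
G_n=\frac12\sum_{j=1}^n\sigma_j^2=\Lambda\sum_{j=1}^nj^{-2\gamma},
\]
so that $a(n)=\lambda_1n^\eta(1+\sigma_nY_n)$ and
$b(n)=\lambda_1n^\eta\sigma_nX_n$. Constants in $O(\cdot)$ are deterministic,
and those in $O_\omega(\cdot)$ may be random. Both may depend on the energy.

We first dispose of the non-positive entries. By (ii), for each $s>0$ the
probability that $|\sigma_nY_n|\geq s$ decays faster than any power of $n$.
Hence, by the Borel--Cantelli lemma,
\begin{equation}\label{asize}
a(n)/(\lambda_1n^\eta)\to1\quad\text{almost surely.}
\end{equation}
Replace each non-positive $a(n)$ by $1$. This does not affect the block in the
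theorem. It changes $a(n)$ by a variable whose moments decay faster than any
power of $n$, an error absorbed in all the estimates below. It now suffices to
prove the theorem, for each fixed $N$, for the block starting at site $N$. The
argument is the same for all $N$, and we take $N=1$.

For $E\in\bbR$, a \emph{solution} is a real sequence $\{u(n)\}_{n\geq0}$, not
identically zero, with
\begin{equation}\label{ev}
a(n)u(n+1)+b(n)u(n)+a(n-1)u(n-1)=Eu(n),\qquad n\geq1,
\end{equation}
where $a(0)=1$. We measure its size by
\[
Q_u(n)=n^\eta\left(u(n)^2+u(n+1)^2\right).
\]
All the probabilistic work goes into the following statement.

\begin{theorem}\label{solutions}
Fix $E\in\bbR$. Then, almost surely:
\begin{enumerate}
\item If $\gamma>\frac12$, then $\log Q_u(n)$ is bounded for each solution $u$.
\item If $\gamma\leq\frac12$, there is a solution $u_-$ with
$\log Q_{u_-}(n)/G_n\to-1$. Each solution $u$ that is not a multiple of $u_-$
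satisfies $\log Q_u(n)/G_n\to1$.
\item If $\gamma=\frac12$ and $\Lambda=1-\eta$, then $u_-\notin\ell^2$.
\end{enumerate}
\end{theorem}

To set up the change of variables, let
\[
h(x)=\left(\lambda_1^2x^{2\eta_1}+\tfrac14\lambda_2^2x^{2\eta_2}\right)^{1/4},
\qquad s_n=h\left(n+\tfrac12\right).
\]
Thus $h(n)^4$ is the second moment of the entry $a(n)$ in \eqref{model}. Since
$(\log h)'=O(x^{-1})$ and $(\log h)''=O(x^{-2})$,
\begin{equation}\label{sn}
\begin{split}
(s_ns_{n-1})^2&=\lambda_1^2n^{2\eta}\left(1+\tfrac14\sigma_n^2\right)
\left(1+O(n^{-2})\right),\\
s_{n-1}^2&=\lambda_1n^\eta\left(1+O(\sigma_n^2+n^{-1})\right).
\end{split}
\end{equation}
Choose $n_0\geq1$ so that $|E|\leq s_n^2$ for $n\geq n_0$; we consider only such
$n$ from now on. Define $\zeta_n$ by
\[
|\zeta_n|=1,\qquad \im\zeta_n>0,\qquad \zeta_n+\bar\zeta_n=E/s_n^2.
\]
Then $|\re\zeta_n|\leq\frac12$, and
\begin{equation}\label{zeta}
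\zeta_n=i+O(n^{-\eta}),\qquad \zeta_n-\zeta_{n-1}=O(n^{-1-\eta}).
\end{equation}
To a solution $u$ we attach
\[
x_n=s_nu(n+1),\qquad y_n=\frac{a(n)u(n)}{s_n},\qquad z_n=\zeta_nx_n-y_n.
\]
We have $\frac12(x_n^2+y_n^2)\leq|z_n|^2\leq\frac32(x_n^2+y_n^2)$. So
$z_n\neq0$ and, by \eqref{asize}, almost surely all solutions satisfy
\begin{equation}\label{compare}
\log Q_u(n)=\log|z_n|^2+O_\omega(1).
\end{equation}

For $n>n_0$ put
\[
r_n=\frac{a(n)}{s_ns_{n-1}},\qquad \rho_n=r_n^2-1,\qquad
\xi_n=\frac{b(n)}{s_{n-1}^2}+\bar\zeta_nr_n^2-\bar\zeta_{n-1}.
\]
Then $y_n=r_nx_{n-1}$, and \eqref{ev} divided by $s_{n-1}$ reads
\[
r_nx_n=\Big(\zeta_{n-1}+\bar\zeta_{n-1}-\frac{b(n)}{s_{n-1}^2}\Big)x_{n-1}
-y_{n-1}.
\]
Subtracting $\bar\zeta_nr_ny_n=\bar\zeta_nr_n^2x_{n-1}$ gives
\begin{equation}\label{recursion}
r_n\bar\zeta_nz_n=z_{n-1}-\xi_nx_{n-1}=(1-t_n\xi_n)z_{n-1},
\end{equation}
where $t_n=x_{n-1}/z_{n-1}$ satisfies $|t_n|\leq\sqrt2$.

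We shall measure errors by
\[
\nu_n=\sigma_n+n^{-1},\qquad \kappa_n=n^{-c}(\sigma_n^2+n^{-1}),
\qquad\text{where } c=\min(\gamma,\eta).
\]
Note that $\nu_n=O(n^{-c})$, so that $n^{-c}\nu_n^2$ and $\nu_n^3$ are
$O(\kappa_n)$.

\begin{lemma}\label{moments}
The four quantities
\[
\mean{\rho_n},\qquad\mean{\xi_n},\qquad\mean{\rho_n^2}-\sigma_n^2,\qquad
\mean{\xi_n^2}
\]
are $O(\kappa_n)$. For each $k\in\bbN$,
$\mean{|\rho_n|^k+|\xi_n|^k}=O(\nu_n^k)$. In particular,
$\rho_n\to0$ and $\xi_n\to0$ almost surely.
\end{lemma}

\begin{proof}
By \eqref{sn}, $\mean{\rho_n}=O(n^{-2})$. By \eqref{zeta},
\[
\xi_n=b(n)/s_{n-1}^2+\bar\zeta_n\rho_n+O(n^{-1-\eta}),
\]
so $\mean{\xi_n}=O(n^{-1-\eta})$. The same formulas give, in the norm of each
$L^k(\Omega)$,
\[
\rho_n=2\sigma_nY_n+O(\nu_n^2),\qquad
\xi_n=\sigma_n(X_n-2iY_n)+O(n^{-c}\nu_n).
\]
The remaining estimates follow, because $\mean{(2Y_n)^2}=1$ and
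$\mean{(X_n-2iY_n)^2}=0$. For large $k$, the sum
$\sum(|\rho_n|^k+|\xi_n|^k)$ has finite mean, which gives the last assertion.
\end{proof}

\begin{remark*}
For the Dumitriu--Edelman matrix, take $h(x)=(\beta x/2)^{1/4}$ and
$\sigma_n^2=2/(\beta n)$. The lemma holds by the same proof, with $2Y_n$
replaced by $(a(n)^2-\beta n/2)/\sqrt{\beta n/2}$, whose moments are bounded
in $n$. What follows uses only the lemma, \eqref{asize}, independence and (iv).
\end{remark*}

Let $\calF_n$ be generated by $\{X_j,Y_j:j\leq n\}$, and let $\mean{\cdot}_n$
denote conditional expectation given $\calF_n$. If $u(1)$ and $u(2)$ are
deterministic, then $z_{n-1}$ and $t_n$ are $\calF_{n-1}$-measurable, while
$(\rho_n,\xi_n)$ is independent of $\calF_{n-1}$.

\begin{proposition}\label{growth}
Let $u$ be a solution with deterministic $u(1),u(2)$. There is a martingale
$M_n$, with $M_{n_0}=0$ and
\begin{equation}\label{increments}
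\mean{|M_n-M_{n-1}|^k}_{n-1}=O(\nu_n^k),\qquad k=2,4,
\end{equation}
such that, almost surely,
\begin{equation}\label{expansion}
\log|z_n|^2=G_n+M_n+
\begin{cases}
O_\omega(1)&\text{if }\gamma\geq\frac12,\\
o(G_n)&\text{if }\gamma<\frac12.
\end{cases}
\end{equation}
Consequently, almost surely, $\log|z_n|$ is bounded if $\gamma>\frac12$, and
$\log|z_n|^2/G_n\to1$ if $\gamma\leq\frac12$.
\end{proposition}

\begin{proof}
By \eqref{recursion} and Taylor's formula, almost surely for all large $n$,
\[
\log\frac{|z_n|^2}{|z_{n-1}|^2}=-\log(1+\rho_n)+2\re\log(1-t_n\xi_n)
=D_n+O(|\rho_n|^3+|\xi_n|^3),
\]
where
\[
D_n=-\rho_n+\tfrac12\rho_n^2-\re\left(2t_n\xi_n+t_n^2\xi_n^2\right).
\]
Since $t_n$ is bounded and $\calF_{n-1}$-measurable, Lemma \ref{moments} gives
\[
\mean{D_n}_{n-1}=\tfrac12\sigma_n^2+O(\kappa_n).
\]
Let $M_n=\sum_{j=n_0+1}^n(D_j-\mean{D_j}_{j-1})$. Then \eqref{increments}
holds, again by Lemma \ref{moments}, and
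\[
\log|z_n|^2=G_n+M_n+O_\omega\Big(1+\sum_{j=n_0+1}^ne_j\Big),\qquad
e_j=\kappa_j+|\rho_j|^3+|\xi_j|^3.
\]
Here $\mean{e_j}=O(\kappa_j)$. If $\gamma\geq\frac12$, then
$\kappa_j=O(j^{-1-c})$, so $\sum e_j<\infty$ almost surely. If
$\gamma<\frac12$, then $\kappa_j/G_j=O(j^{-1-c})$, so $\sum e_j/G_j<\infty$
almost surely, and Kronecker's lemma applies. This proves \eqref{expansion}.

For $\gamma>\frac12$, $G_n$ is bounded and $M_n$ is bounded in $L^2$, hence
convergent. For $\gamma\leq\frac12$ we have $G_n\to\infty$ and
$\sum\nu_n^2/G_n^2<\infty$. Then $\sum(M_n-M_{n-1})/G_n$ converges almost
surely, and $M_n=o(G_n)$ by Kronecker's lemma.
\end{proof}

Now let $v$ be a second solution, with variables $x_n',y_n',w_n$ in place of
$x_n,y_n,z_n$. The Wronskian
\[
W=a(n)\big(u(n+1)v(n)-u(n)v(n+1)\big)=x_ny_n'-x_n'y_n
\]
does not depend on $n$, and vanishes only if $u$ and $v$ are proportional.
Multiplying out gives
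\begin{equation}\label{wronskian}
x_n'z_n-x_nw_n=W,\qquad \im(w_n\bar z_n)=W\im\zeta_n.
\end{equation}
In particular,
\begin{equation}\label{lower}
|z_n|\,|w_n|\geq|W|/2.
\end{equation}
Put $\tau_n=w_n/z_n$. By \eqref{recursion} for both solutions and the first
identity in \eqref{wronskian},
\begin{equation}\label{ratio}
\tau_n-\tau_{n-1}
=\frac{w_{n-1}-\xi_nx_{n-1}'}{z_{n-1}-\xi_nx_{n-1}}-\frac{w_{n-1}}{z_{n-1}}
=\frac{-W\xi_n}{z_{n-1}^2(1-t_n\xi_n)}.
\end{equation}
From here on, $u$ and $v$ are the solutions with $(u(1),u(2))=(1,0)$ and
$(v(1),v(2))=(0,1)$.

\begin{proposition}\label{decay}
Let $\gamma\leq\frac12$. Almost surely, $\tau_n$ has a real limit
$\tau_\infty$, and $u_-=v-\tau_\infty u$ satisfies
$\log Q_{u_-}(n)/G_n\to-1$.
\end{proposition}

\begin{proof}
Fix $0<\theta<1$ and put
\[
g_n=e^{\theta G_n}z_{n-1}^{-2},\qquad d_n=e^{-(1-\theta)G_n/2}.
\]
By Proposition \ref{growth}, almost surely $|g_n|\leq d_n$ for all large $n$.
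Since $\sigma_n^2=2(G_n-G_{n-1})$, comparison with an integral shows that
$\sum d_n\sigma_n^2<\infty$. Also, $\nu_n^2$ and $\kappa_n$ are
$O(\sigma_n^2)$, because $\gamma\leq\frac12$. By \eqref{ratio}, for large $n$,
\[
e^{\theta G_n}(\tau_n-\tau_{n-1})
=-Wg_n\mathbf 1_{\{|g_n|\leq d_n\}}\left(\xi_n-\mean{\xi_n}\right)
+O_\omega\big(d_n(\kappa_n+|\xi_n|^2)\big).
\]
Apart from the factor $W$, the first terms on the right are martingale
differences with variances $O(d_n^2\sigma_n^2)$, so their series converges
almost surely. So does $\sum d_n(\kappa_n+|\xi_n|^2)$, whose mean is finite.
Thus $\sum e^{\theta G_n}(\tau_n-\tau_{n-1})$ converges. Since $G_n$ is
increasing, summation by parts shows that $\tau_n$ converges and that
\[
\tau_n-\tau_\infty=O_\omega(e^{-\theta G_n}).
\]
The limit is real, since $\im\tau_n=W\im\zeta_n/|z_n|^2\to0$ by
\eqref{wronskian}.

The complex variable of $u_-$ is $w_n-\tau_\infty z_n=(\tau_n-\tau_\infty)z_n$.
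Hence $\limsup\log Q_{u_-}(n)/G_n\leq1-2\theta$, and we let $\theta\uparrow1$
along a sequence. The matching lower bound is \eqref{lower}, applied to $u$ and
$u_-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{solutions}]
(1) By Proposition \ref{growth} for $u$ and $v$, and linearity, the complex
variable of every solution is bounded. By \eqref{lower}, it is also bounded
away from zero. Now use \eqref{compare}.

(2) A solution that is not a multiple of $u_-$ has the form
$\alpha u+\alpha'u_-$ with $\alpha\neq0$. Apply Propositions \ref{growth}
and \ref{decay}.

(3) Here $G_n=\Lambda\log n+O(1)$ and $\Lambda+\eta=1$. By \eqref{compare},
\eqref{expansion} and \eqref{lower}, there is a random $C>0$ with
\[
u_-(n)^2+u_-(n+1)^2\geq Cn^{-1}e^{-M_n}.
\]
So we must show that the tails $T_n=\sum_{j\geq n}j^{-1}e^{-M_j}$ are almost
surely infinite. We show that otherwise $M_n\to+\infty$, and that this is
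impossible.

By \eqref{increments}, $\mean{(M_{2n}-M_n)^2}_n=O(1)$. The Kolmogorov--Doob
maximal inequality therefore gives a constant $K$ such that, conditionally on
$\calF_n$, we have $\max_{n\leq j\leq2n}M_j\leq M_n+K$ with probability at
least $\frac12$. When this happens, $T_n\geq\frac12e^{-M_n-K}$. Thus, for
$n\geq l$,
\[
\tfrac12\min\left(1,\tfrac12e^{-M_n-K}\right)\leq\mean{\min(1,T_n)}_n
\leq\mean{\min(1,T_l)}_n.
\]
By L\'evy's upward theorem, the right side tends to $\min(1,T_l)$ as
$n\to\infty$. Letting $l\to\infty$, we see that $M_n\to+\infty$ almost surely
on the event $\{T_{n_0}<\infty\}$.

On the other hand, $\Delta=\sup_n|M_n-M_{n-1}|$ is integrable, since
$\mean{\Delta^4}\leq\sum O(n^{-2})$ by \eqref{increments}. Stopped when it
first falls below $-R$, where $R\in\bbN$, the martingale is bounded below by
$-R-\Delta$, and so it converges. Hence $M_n$ has a finite limit almost surely
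on $\{\inf M_n>-\infty\}$, and $M_n\to+\infty$ has probability zero.
\end{proof}

To pass to the spectral measure we need two standard facts about a finite Borel
measure $\mu$ on $\bbR$. Write $B_r=(E-r,E+r)$.
\begin{itemize}
\item[(A)] For $\mu$-a.e.\ $E$, the limit $\lim_{r\downarrow0}\mu(B_r)/2r$
exists in $(0,\infty]$. It is infinite a.e.\ with respect to the singular part
of $\mu$ \cite[Chapter 7]{Ru}.
\item[(B)] If $\liminf_{r\downarrow0}\log\mu(B_r)/\log r=d$ for $\mu$-a.e.\ $E$,
then $\mu$ has exact Hausdorff dimension $d$ \cite[Section 10.1]{Fa}.
\end{itemize}
We connect them to $m$ by the elementary bounds
\begin{equation}\label{borel}
\frac{\mu(B_\varepsilon)}{2\varepsilon}\leq\im m(E+i\varepsilon)
\leq|m(E+i\varepsilon)|\leq\int_\varepsilon^\infty\frac{\mu(B_r)}{r^2}\,dr.
\end{equation}
The last one holds because
$|x-E-i\varepsilon|\geq\max(|x-E|,\varepsilon)$.

Let $p$ be the solution with $p(0)=0$ and $p(1)=1$, so that $E$ is an eigenvalue
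exactly when $p\in\ell^2$. Write $\|f\|_L^2=\sum_{n=1}^L|f(n)|^2$. For any
solution $q$ with $q(0)=-1$, Lemma \ref{JL} below gives
\begin{equation}\label{subord}
|m(E+i\varepsilon_L)-q(1)|\asymp\frac{\|q\|_L}{\|p\|_L},\qquad
\varepsilon_L=\frac1{\|p\|_L\|q\|_L},
\end{equation}
where $\asymp$ means that the ratio is bounded above and below by positive
constants.

\begin{proof}[Proof of Theorem \ref{main}]
Let $S$ be the random set of energies at which the conclusions of Theorem
\ref{solutions} hold, with $u_-=v-\tau_\infty u$ when $\gamma\leq\frac12$.
Membership in $S$ is decided by the values at $n\geq1$ of the explicit sequences
$u$, $v$ and $u_-$. It is therefore jointly measurable in $(\omega,E)$ and does
not involve $b(1)$. By Fubini's theorem, $S$ almost surely has full Lebesgue
measure.

Fix all the other entries and let $b=b(1)$ vary. The resolvent identity gives
$m_b(z)=(b+1/m_0(z))^{-1}$, so $\int\im m_b(z)\,db=\pi$ for $\im z>0$. Thus
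$\int\mu_b\,db$ has the same Poisson integral as Lebesgue measure, and the two
measures coincide. It follows that $\mu_b(\bbR\setminus S)=0$ for
Lebesgue-a.e.\ $b$. By (iv), almost surely,
\[
\mu(\bbR\setminus S)=0.
\]
The rest of the argument is deterministic.

\smallskip
\emph{The spectrum.} Suppose $\eta_1>2\eta_2$, that is, $2\gamma>\eta$. This is
automatic when $\gamma\geq\frac12$. Then $G_n=o(n^{1-\eta})$, so
$\log(1+|p(n)|)=o(n^{1-\eta})$ for $E\in S$. By \eqref{asize} and Lemma
\ref{shnol}, the dense set $S$ lies in $\Spec(J)$. Hence $\Spec(J)=\bbR$.

\smallskip
\emph{Case (1).} For $E\in S$, both $\|p\|_L^2$ and $\|q\|_L^2$ are
$\asymp L^{1-\eta}$. By \eqref{subord}, $m(E+i\varepsilon_L)$ is bounded, while
$\varepsilon_L\to0$. By \eqref{borel} and (A), $\mu$ has no singular part.

\smallskip
From now on $\gamma\leq\frac12$. We claim that
\begin{equation}\label{dirichlet}
p\text{ is a multiple of }u_-\text{ for $\mu$-a.e.\ }E.
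\end{equation}
If $E\in S$ and $p$ is not such a multiple, then $u_-(0)\neq0$, and we may take
$q=-u_-/u_-(0)$. Now $Q_q/Q_p\to0$, and $p\notin\ell^2$ because
$Q_p\to\infty$ and $\eta<1$. Hence $\|q\|_L/\|p\|_L\to0$ and
$\varepsilon_L\to0$. Since $q(1)$ is real, \eqref{subord} gives
$\im m(E+i\varepsilon_L)\to0$. By \eqref{borel} and (A), such energies form a
$\mu$-null set.

\smallskip
\emph{Cases (2a) and (3).} By \eqref{dirichlet}, for $\mu$-a.e.\ $E$,
\[
p(n)^2+p(n+1)^2=n^{-\eta}e^{-(1+o(1))G_n}.
\]
Here $G_n/\log n\to\Lambda$ if $\gamma=\frac12$, and
$G_n/n^{1-2\gamma}\to\Lambda/(1-2\gamma)$ if $\gamma<\frac12$. In both cases
$p\in\ell^2$. So $\mu$ is carried by the countable set of eigenvalues. Every
eigenvalue is an atom of $\mu$, so every eigenfunction has the stated decay.

\smallskip
\emph{Case (2b).} Let $d=1-\Lambda/(1-\eta)\in[0,1)$, and take $E\in S$ as in
\eqref{dirichlet}. Then $p\notin\ell^2$, by part (2) of Theorem \ref{solutions}
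if $\Lambda<1-\eta$ and by part (3) if $\Lambda=1-\eta$. Hence $\mu$ has no
atoms. Choose $q$ with $q(1)=0$. Summing the asymptotics of the two solutions
gives
\[
\|p\|_L^2=L^{1-\eta-\Lambda+o(1)},\qquad\|q\|_L^2=L^{1-\eta+\Lambda+o(1)}.
\]
By \eqref{subord},
\begin{equation}\label{msize}
\varepsilon_L=L^{-(1-\eta)+o(1)},\qquad
|m(E+i\varepsilon_L)|=L^{\Lambda+o(1)}=\varepsilon_L^{\,d-1+o(1)}.
\end{equation}
For $\varepsilon_{L+1}\leq r\leq\varepsilon_L$, \eqref{borel} yields
$\mu(B_r)\leq\varepsilon_L^{\,d+o(1)}=r^{d+o(1)}$. So the lower limit in (B) is
at least $d$. If it were larger, we would have $\mu(B_r)\leq Cr^\alpha$ for all
$r>0$, with some $\alpha\in(d,1)$. Then \eqref{borel} would give
$|m(E+i\varepsilon)|\leq C\varepsilon^{\alpha-1}/(1-\alpha)$, contradicting
\eqref{msize}. By (B), $\mu$ has exact dimension $d$. Since $d<1$, it is
singular.
\end{proof}

\appendix
\section{Two Estimates for Jacobi Matrices with Unbounded Parameters}

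Here $J$ is a deterministic Jacobi matrix with $\sum1/a(n)=\infty$, and
$E\in\bbR$. As above, $p$ and $q$ are real solutions of \eqref{ev} with
$p(0)=0$, $p(1)=1$ and $q(0)=-1$. The first lemma is the inequality of
Jitomirskaya and Last \cite{JL}, proved by their method. We include the proof to
show that no bound on the entries is involved.

\begin{lemma}\label{JL}
For $L\geq2$ and $\varepsilon=(\|p\|_L\|q\|_L)^{-1}$,
\[
\frac1{11}\leq\frac{\|p\|_L}{\|q\|_L}\,|m(E+i\varepsilon)-q(1)|\leq11.
\]
\end{lemma}

\begin{proof}
Let $\varphi=(J-E-i\varepsilon)^{-1}\delta_1$ and
$\ell=m(E+i\varepsilon)-q(1)$. By the spectral theorem,
\[
\|\varphi\|^2=\frac{\im m(E+i\varepsilon)}{\varepsilon}
\leq|\ell|\,\|p\|_L\|q\|_L.
\]
Set $\varphi(0)=-1$. Then $\varphi$ satisfies \eqref{ev} at the energy
$E+i\varepsilon$, and it agrees with $q+\ell p$ at $n=0,1$. Since
$a(n)\big(p(n)q(n+1)-p(n+1)q(n)\big)=1$, variation of parameters gives
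\[
\varphi(n)-q(n)-\ell p(n)
=i\varepsilon\sum_{j=1}^{n-1}\big(q(n)p(j)-p(n)q(j)\big)\varphi(j).
\]
By the Cauchy--Schwarz inequality, the $\|\cdot\|_L$ norm of the right side is
at most $2\varepsilon\|p\|_L\|q\|_L\|\varphi\|=2\|\varphi\|$. Therefore
\[
\big|\,\|q\|_L-|\ell|\,\|p\|_L\big|\leq\|q+\ell p\|_L\leq3\|\varphi\|
\leq3\big(|\ell|\,\|p\|_L\|q\|_L\big)^{1/2}.
\]
With $x=|\ell|\,\|p\|_L/\|q\|_L$, this says that $(1-x)^2\leq9x$. Equivalently,
$x+1/x\leq11$, which proves the lemma.
\end{proof}

The second lemma is a form of Shnol's theorem \cite{Sh}. It takes the place of
the Combes--Thomas estimate used in \cite{Br}.

\begin{lemma}\label{shnol}
Suppose that $a(n)\leq An^\eta$ for $n\geq1$, where $0<\eta<1$. If
$\log(1+|p(n)|)=o(n^{1-\eta})$, then $E\in\Spec(J)$.
\end{lemma}

\begin{proof}
For $0<t\leq1$, let $\chi_n=\exp(-tn^{1-\eta})$ and $f(n)=\chi_np(n)$. Then
$0\neq f\in\ell^2$. For $n\geq1$ we have
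$\chi_n/\chi_{n+1}\leq\exp(tn^{-\eta})\leq1+2tn^{-\eta}$, so
\[
0\leq a(n)(\chi_n-\chi_{n+1})\leq2At\chi_{n+1}\leq2At\chi_n.
\]
By \eqref{ev},
\[
((J-E)f)(n)=a(n)(\chi_{n+1}-\chi_n)p(n+1)+a(n-1)(\chi_{n-1}-\chi_n)p(n-1),
\]
and the modulus of this is at most $2At(|f(n+1)|+|f(n-1)|)$. Thus $f$ is in the
domain of $J$ and $\|(J-E)f\|\leq4At\|f\|$. Let $t\downarrow0$.
\end{proof}

\end{document}
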